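# Determining the Crystal Field Splitting of Interacting Non-Kramers Doublets from Neutron Scattering and Heat Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates of the splitting of the ground doublet in Tb₂Ti₂O₇ range from below 0.2 K to above 2 K, depending on how interactions are treated. We solve the underlying inverse problem for non-Kramers doublets with general pair interactions and arbitrary static strains. Exactly solvable pyrochlore models show that neither zero-field neutron scattering nor the entropy determines the splitting. We then prove that the two together give its root mean square value through an explicit formula. If the Ising couplings are disordered, the formula gives a sharp upper bound. We also obtain a test for unsplit doublets that is exact at every temperature, and an estimate of the splitting whose error bound involves neither the Ising couplings nor the sample size.

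---

*Introduction* – A magnet may avoid long range order because its interactions are frustrated, or because each ion has a non-magnetic ground state. For an ion with an even number of electrons the two mechanisms are hard to separate, since a weak distortion can split a crystal field doublet into singlets. The pyrochlore Tb₂Ti₂O₇, which fluctuates down to the lowest temperatures studied [1], is a long-standing example.

Chapuis *et al.* inferred a splitting δ ≈ 1.8 K from the magnetic entropy [2], and Bonville *et al.* built a theory of the disordered state on such a splitting [3]. Gaulin, Gardner, McClarty and Gingras disputed this picture [4]. They observed a neutron intensity that decreases monotonically with energy, and found no evidence for a splitting above 0.2 K. Using an Ising chain, they also showed that correlations can imitate the entropy of a split doublet.

Later work has not produced agreement. Petit *et al.* described a damped excitation with δ ≈ 0.22 meV (2.6 K) in the random phase approximation [5]. Takatsu *et al.* instead used unsplit doublets coupled by quadrupolar exchange [6]. In Pr₂Zr₂O₇, distributions of splittings have been obtained by fitting approximate solutions of particular models [7]. In a general setting, Paul, Schuster and Alicea have given rigorous protocols for learning Hamiltonians from the dynamical structure factor, together with examples where that problem is ill posed [8].

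In this paper, we show that the splitting can be extracted without solving the interacting problem. We first establish what neutron scattering and calorimetry each fail to determine. In particular, a monotonic quasielastic line of the width reported in Ref. [4] can occur with every ion split by 1.8 K. We then combine the two measurements so that the unknown quadrupolar exchange cancels exactly. The argument uses Van Vleck's method of traces [9] and the first-moment sum rule [10]. Neutron and calorimetric energies have been compared before, for example in superconductors [11]. To our knowledge, the resulting determination of the splitting and its error bounds are new. The results concern the doublet Hamiltonian, and we analyze no experimental data.

*Model and observables* – Take $N$ ions on the pyrochlore lattice in zero field, at temperature $T>0$, with $k_B=\hbar=1$. Each doublet carries Pauli operators $X_i,Y_i,Z_i$. The magnetic moment is proportional to $Z_i$ and lies along the local axis $\mathbf e_i$. The transverse components $\boldsymbol\tau_i=(X_i,Y_i)$ are quadrupolar and even under time reversal [12]. The most general time-reversal invariant Hamiltonian with pair interactions is $H=H_z+H_1+H_2$, where

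$$
H_z=\sum_{i<j}J_{ij}Z_iZ_j,\qquad
H_1=-\sum_i\mathbf h_i\cdot\boldsymbol\tau_i,\qquad
H_2=\sum_{i<j}\boldsymbol\tau_i\cdot K_{ij}\boldsymbol\tau_j . \tag{1}
$$

The $J_{ij}$ include the dipolar interaction. The vectors $\mathbf h_i$ and the real $2\times2$ matrices $K_{ij}=K_{ji}^{\mathsf T}$ are arbitrary.

Ion $i$ has crystal field splitting $\delta_i=2|\mathbf h_i|$. For fields of two-component vectors, write $(u,v)=N^{-1}\sum_i\mathbf u_i\cdot\mathbf v_i$ and $\|u\|^2=(u,u)$. We seek the root mean square splitting

$$\bar\delta=2\|h\|.$$

Let $\mathbf m_i=\langle\boldsymbol\tau_i\rangle$, and let $\kappa$ be the operator norm of the $2N\times2N$ matrix $K$, with $K_{ii}=0$. It satisfies $\kappa\le\max_i\sum_j\|K_{ij}\|$.

We use three observables. The first is the heat capacity per ion, $C$. Since $H$ is traceless, the energy per ion is $U=-\int_T^\infty C\,dT'$.

The second is the local neutron spectrum, the probability distribution $S(\omega)$ defined by

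$$
\int g(\omega)S(\omega)\,d\omega=\frac1N\sum_i\sum_{a,b}p_a|\langle b|Z_i|a\rangle|^2\,g(E_b-E_a).
$$

Here $E_a$ and $p_a$ are the exact energies and Boltzmann probabilities. With $t(\omega)=\tanh(\omega/2T)$, set

$$
M_n=\int\omega^nS\,d\omega,\qquad F=\int t^2S\,d\omega .
$$

Detailed balance gives $M_1=\int\omega tS\,d\omega$. The quantity $4F$ is the local quantum Fisher information [13]. It vanishes only in the trivial case $h=K=0$, which we set aside.

The third is the equal-time correlation. Group the pairs of distinct ions into classes $\nu$ according to their separation $\pm\mathbf r$ and their two sublattices. Class $\nu$ contains $Nn_\nu$ pairs. Let $c_\nu$ and $J_\nu$ be the class averages of $\langle Z_iZ_j\rangle$ and $J_{ij}$. Disorder in the Ising couplings is measured by

$$
\sigma^2=\frac1N\sum_\nu\sum_{(ij)\in\nu}(J_{ij}-J_\nu)^2 .
$$

This vanishes when $J_{ij}$ has the translation and inversion symmetry of the lattice.

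Both $S$ and $c_\nu$ are fixed by the unpolarized cross section. A pair enters it with the factor

$$[\mathbf e_i\cdot\mathbf e_j-(\mathbf e_i\cdot\hat{\mathbf Q})(\mathbf e_j\cdot\hat{\mathbf Q})]\cos(\mathbf Q\cdot\mathbf r),$$

so different separations give linearly independent functions of $\mathbf Q$. The separation identifies the two sublattices unless they coincide. In that case the four functions $1-(\mathbf e_\alpha\cdot\hat{\mathbf Q})^2$ are also linearly independent.

*Inelastic neutron scattering* – We first show that neither the presence nor the absence of a mode at energy $\delta$ decides whether the doublets are split. Divide each "up" tetrahedron into the dimers formed by sublattices (0,1) and (2,3). These dimers cover the lattice.

On each dimer, take

$$H_{\rm d}=-\tfrac{\delta}{2}X_1X_2 . \tag{2}$$

No doublet is split. Nevertheless $Z_1$ reverses $X_1X_2$, so the spectrum consists of lines at $\pm\delta$, with weights fixed by detailed balance. The symmetry $X_1$ forces $\langle Z_1Z_2\rangle$ to vanish at all time separations. The cross section therefore equals that of free ions split by $\delta$, for all $\mathbf Q$, $\omega$ and $T$. No procedure using only zero-field magnetic neutron scattering can distinguish the two systems.

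Now split every ion by $\delta$, and take

$$H_{\rm d}=-\tfrac{\delta}{2}(X_1+X_2)+JZ_1Z_2 . \tag{3}$$

Commutation with $H_{\rm d}$ closes on the operators $Z_1,\ Y_1,\ X_1Z_2,\ X_1Y_2$. It acts as a Hermitian tridiagonal matrix with zero diagonal and off-diagonal magnitudes $\delta,\ 2|J|,\ \delta$. Its eigenvalues are $\pm\omega_+$ and $\pm\omega_-$, where

$$\omega_\pm=\sqrt{\delta^2+J^2}\pm|J|,\qquad \omega_+\omega_-=\delta^2 .$$

The four operators mutually anticommute, so the anticommutator of $Z_1$ at two different times is a multiple of the identity. The folded spectrum $s(\omega)=S(\omega)+S(-\omega)$, $\omega>0$, is thus independent of temperature. Its total weight is 1 and its second moment is $\delta^2$. These conditions give the line at $\omega_-$ the weight $\delta^2/(\delta^2+\omega_-^2)$.

Let $f\ge0$ be any nonzero integrable function on $(0,\delta)$. In a large sample, distribute $J$ among the dimers so that $\omega_-$ has density proportional to $(\delta^2+\omega^2)f(\omega)$. Up to a common normalization,

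$$
s(\omega)=\begin{cases}f(\omega),&\omega<\delta,\\ (\delta/\omega)^4f(\delta^2/\omega),&\omega>\delta.\end{cases}
$$

*Every line shape below $\delta$ is therefore compatible with a uniform splitting $\delta$.*

For example, choose $f=(1+e^{-\omega/T})/(\delta^2+\omega^2)^2$. Then $S\propto(\delta^2+\omega^2)^{-2}$ for $0<\omega<\delta$. Above $\delta$, this expression is multiplied by $(1+e^{-\delta^2/\omega T})/(1+e^{-\omega/T})$. In that range

$$\frac{d\ln S}{d\ln\omega}\le-2+2\max_{x>0}\frac{x}{1+e^x}<0,$$

so $S$ decreases at all positive energies. For $\delta=1.8$ K and $T=0.4$ K, it falls to one half at 0.10 meV and to about 5% at 0.3 meV. Although this is only a toy model, it has the monotonic decay and the energy range described in Ref. [4].

The spectrum does impose a general constraint. For every Hamiltonian (1) and every real $\lambda$,

$$
\|h-(K+\lambda)m\|^2\le\int\Big(\frac\omega2-\lambda t\Big)^2S\,d\omega=\frac{M_2}4-\lambda M_1+\lambda^2F. \tag{4}
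$$

This relates the mean local field to the mean quadrupole moment, with an error that neutrons measure. It plays the role of Callen's identity, and its proof resembles that of the Bogoliubov inequality [14].

To prove it, fix a site $i$ and drop its index. The terms of $H$ that fail to commute with $Z$ are $-\boldsymbol\tau\cdot\mathbf B$, where $\mathbf B=\mathbf h-\sum_jK_{ij}\boldsymbol\tau_j$. For a real vector $\mathbf v$, put $A=v_xY-v_yX$. The Pauli algebra gives

$$
A^2=|\mathbf v|^2,\qquad [A,Z]=2i\,\mathbf v\cdot\boldsymbol\tau,\qquad \{A,[H,Z]\}=4i\,\mathbf v\cdot\mathbf B .
$$

Let $w_{ab}=(p_a+p_b)/2$ and $\omega_{ba}=E_b-E_a$, so that $p_a-p_b=2w_{ab}\,t(\omega_{ba})$. Averaging the last two identities yields

$$
i\,\mathbf v\cdot(\langle\mathbf B\rangle-\lambda\mathbf m)=\sum_{a,b}w_{ab}\Big[\frac{\omega_{ba}}2-\lambda t(\omega_{ba})\Big]A_{ab}Z_{ba}.
$$

Take $\mathbf v=\langle\mathbf B\rangle-\lambda\mathbf m$. Since $\sum_{a,b} w_{ab}|A_{ab}|^2=|\mathbf v|^2$, the Cauchy–Schwarz inequality gives

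$$
|\langle\mathbf B\rangle-\lambda\mathbf m|^2\le\sum_{a,b}w_{ab}\Big[\frac{\omega_{ba}}2-\lambda t(\omega_{ba})\Big]^2|Z_{ba}|^2 .
$$

The squared bracket is even in $\omega_{ba}$, so $w_{ab}$ can be replaced by $p_a$. Averaging over sites proves Eq. (4).

Taking $\lambda\to\infty$ and then $\lambda=0$ gives

$$\|m\|\le\sqrt F,\qquad \bar\delta\le\sqrt{M_2}+2\kappa\sqrt F. \tag{5}$$

A spectrum that decreases with energy and vanishes beyond $\Omega$ has $M_2\le\Omega^2/3$. For $\Omega=0.3$ meV and $K=0$, Eq. (5) then gives a bound of about 2.0 K. The scale of this bound is set by the width of the line, however fine the instrumental resolution.

*Magnetic entropy* – We next make the entropy argument of Ref. [4] exact. The pyrochlore sites can be partitioned into straight nearest-neighbor chains on sublattices (0,1) and (2,3). Give each chain the Hamiltonian $-\frac\delta2\sum_iX_iX_{i+1}$. An open chain of $L$ ions has partition function $2[2\cosh(\delta/2T)]^{L-1}$, and all its correlations $c_\nu$ vanish. As $L\to\infty$, these unsplit doublets reproduce both the entropy and the equal-time scattering of free split ions, at every temperature.

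With disordered Ising couplings, all three observables can be reproduced at once. Consider the dimers

$$H_{\rm d}=-\tfrac\delta2(X_1X_2\pm Z_1Z_2). \tag{6}$$

The two terms commute, and the levels are $-\delta,0,0,\delta$, as for two free split ions. The operator $Z_1$ reverses only the first term, so the spectrum again consists of lines at $\pm\delta$. Conjugation by $X_2$ exchanges the two signs in Eq. (6) and reverses $Z_2$ while fixing $Z_1$. If the signs occur equally often for each dimer orientation, the interference terms therefore cancel from the cross section.

Place a fraction $x$ of the ions in such dimers, and leave the others free with splitting $\delta$. The entropy and the complete cross section are independent of $x$, whereas

$$\bar\delta^{\,2}=(1-x)\delta^2,\qquad 8\sigma^2=x\delta^2. \tag{7}$$

Within this family, the data can determine at most $\bar\delta^{\,2}+8\sigma^2$.

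*Combining the two measurements* – We now show that they always determine this combination. The reason is that calorimetry counts each term of $H$ once, while the neutron moments count it once for every spin that it flips.

**(I) Formula for the splitting.** *For every Hamiltonian (1),*

$$
\boxed{\ \bar\delta^{\,2}+8\sigma^2=\lim_{T\to\infty}\Big[\,8T^2\Big(C-\sum_\nu n_\nu c_\nu^2\Big)-M_2\Big].\ } \tag{8}
$$

To prove this, expand $H=\sum_Pg_PP$ in products $P$ of Pauli operators. Let $k_P$ be the number of transverse factors in $P$. Distinct products are orthogonal under the trace, and $P$ anticommutes with exactly $k_P$ of the $Z_i$. Hence, as $T\to\infty$,

$$
T^2C\to\frac1N\sum_Pg_P^2,\qquad M_2\to\frac4N\sum_Pk_Pg_P^2,\qquad Tc_\nu\to-J_\nu . \tag{9}
$$

A product therefore contributes $4(2-k_P)g_P^2/N$ to $8T^2C-M_2$. The terms of $H_2$ contribute zero, and those of $H_1$ contribute $\bar\delta^{\,2}$. The terms of $H_z$ contribute $8\sum_\nu n_\nu J_\nu^2+8\sigma^2$. Subtracting $8T^2\sum_\nu n_\nu c_\nu^2$ gives Eq. (8). ∎

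For $\sigma=0$, this determines $\bar\delta$ whatever the strains and quadrupolar couplings. Otherwise it gives an upper bound. By Eq. (7), there are data compatible with every splitting between zero and that bound.

The proof also shows that the upper bound survives any additional many-ion terms with $k_P\le2$. These include the terms generated by virtual crystal field excitations at second order in a bilinear exchange [15]. In such a process either the two ions of one bond are excited, or one ion is excited and its partners act only through $Z$.

We turn to finite temperature and assume $\sigma=0$. Equation (9) supplies $J_\nu$, so the Ising energy per ion, $U_z=\sum_\nu n_\nu J_\nu c_\nu$, is known. So is

$$D=2(U_z-U)-\tfrac12M_1 . \tag{10}$$

**(II) Test for unsplit doublets.** *At every temperature,*

$$0\le D\le\tfrac12\bar\delta\sqrt F. \tag{11}$$

*Moreover, $D=0$ at any one temperature if and only if no doublet is split.*

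Let $U_1$ and $U_2$ be the mean values of $H_1$ and $H_2$ per ion. The first-moment sum rule reads

$$M_1=\frac1N\sum_i\langle Z_iHZ_i-H\rangle=-2U_1-4U_2 .$$

Since $U=U_z+U_1+U_2$, the quadrupolar energy cancels from Eq. (10):

$$D=-U_1=(h,m). \tag{12}$$

The upper bound in Eq. (11) now follows from $\|m\|\le\sqrt F$.

For the remaining claims, let

$$\phi(y)=\ln{\rm Tr}\,e^{-(H_z+H_2+yH_1)/T}.$$

Conjugation by $\prod_iZ_i$ reverses $H_1$ and preserves the other terms. Thus $\phi$ is even and $\phi'(0)=0$. The quantity $T^2\phi''$ is the Kubo variance of $H_1$, which is strictly positive unless $H_1=0$. Therefore $ND/T=\phi'(1)>0$ unless $H_1=0$. ∎

The signal is large. Unsplit doublets have $U_z-U=M_1/4$, even when their quadrupoles order spontaneously. Split doublets with purely magnetic interactions have $U_z-U=M_1/2$.

For finite-range couplings, the test remains strict as $N\to\infty$. Ji and Wang proved that the Hessian of the log-partition function with respect to the Pauli coefficients is at least $T^{-2}e^{-b(1+1/T)}$ [16]. Their theorem covers finite-range Pauli Hamiltonians with bounded coefficients on finite subsets of $\mathbb Z^d$, which include pyrochlore clusters. The constant $b$ is independent of $N$ and $T$. Applying this bound to $\phi''$ and integrating over $0\le y\le1$ gives

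$$\bar\delta^{\,2}\le4T\,e^{b(1+1/T)}D .$$

Our last result has explicit constants and allows long range interactions. Define from the data

$$
\Theta=\frac{M_1}{2F},\qquad \gamma^2=M_2-\frac{M_1^2}F,\qquad \delta_T=2\sqrt{\Theta D}.
$$

**(III) The splitting at finite temperature.** *For every $T$ and $N$,*

$$|\bar\delta-\delta_T|\le\eta\equiv\gamma+2\kappa\sqrt F. \tag{13}$$

*If $r=\kappa/\Theta<1$, then also*

$$
\sqrt{1-r}\,\delta_T-\gamma\ \le\ \bar\delta\ \le\ \sqrt{1+r}\,\Big(\delta_T+\frac{\gamma}{\sqrt{1-r}}\Big). \tag{14}
$$

The right side of Eq. (4) is smallest at $\lambda=\Theta$, where it equals $\gamma^2/4$. Thus

$$h=(\Theta+K)m+\varepsilon,\qquad\|\varepsilon\|\le\gamma/2. \tag{15}$$

Taking the inner product with $h$, and using Eqs. (5) and (12), gives

$$|\bar\delta^{\,2}-\delta_T^2|=4|(h,Km+\varepsilon)|\le\bar\delta\,\eta. \tag{16}$$

If $\bar\delta=0$, then $\delta_T=0$ and both claims hold. Otherwise, division by $\bar\delta+\delta_T\ge\bar\delta$ proves Eq. (13).

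For $r<1$, the matrix $G=(\Theta+K)^{-1}$ is positive definite. Write $\|v\|_G^2=(v,Gv)$. Equations (12) and (15) give $D=\|h\|_G^2-(h,G\varepsilon)$. The Cauchy–Schwarz inequality and the same division yield

$$\big|\,\|h\|_G-\sqrt D\,\big|\le\|\varepsilon\|_G .$$

Equation (14) follows from $\|v\|/\sqrt{\Theta+\kappa}\le\|v\|_G\le\|v\|/\sqrt{\Theta-\kappa}$. ∎

The error terms depend only on the measured spectrum and on an upper bound for $\kappa$. The Ising and dipolar couplings may be arbitrarily strong or frustrated. For identical free ions, $\gamma=\kappa=0$ and the estimate is exact at every temperature.

The errors also decrease at a controlled rate on warming. Since $\omega t\ge2Tt^2$, we have $\Theta\ge T$. Evaluating the right side of Eq. (4) at $\lambda=T$ and using $|x-\tanh x|\le|x|^3/3$ bounds $\gamma$. The results are

$$r\le\frac\kappa T,\qquad \gamma\le\frac{\sqrt{M_6}}{12T^2}.$$

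For example, a spectrum confined to $|\omega|\le0.3$ meV at $T=4$ K has $\gamma<0.23$ K.

Finally, the high temperature tail of $C$ is not needed once the $J_\nu$ are known. Divide Eq. (16) by $\Theta$ and compare two temperatures $T$ and $T'$:

$$
\Big|\,\bar\delta^{\,2}\Big(\frac1\Theta-\frac1{\Theta'}\Big)-4(D-D')\Big|\le\bar\delta\Big(\frac\eta\Theta+\frac{\eta'}{\Theta'}\Big). \tag{17}
$$

The difference $D-D'$ involves the heat capacity only between $T$ and $T'$.

*Conclusion* – For interacting non-Kramers doublets, neither a zero-field neutron line shape nor an entropy curve fixes the crystal field splitting. Together, neutron scattering and calorimetry determine $\bar\delta^{\,2}+8\sigma^2$ exactly. With periodic Ising couplings, they also provide a necessary and sufficient test for unsplit doublets and two-sided bounds at finite temperature. This replaces the resolution criterion of Ref. [4] by relations valid for every Hamiltonian (1).

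We have not obtained a new experimental value for Tb₂Ti₂O₇. That requires a normalized local spectrum, diffuse scattering and heat capacity from one crystal. If $\sqrt{M_2}$ is about 2 K, a splitting of 1.8 K is an effect of order unity in Eq. (8), whereas 0.2 K demands roughly 1% accuracy. The excited doublet near 18 K also limits the temperature range of the doublet description and modifies the moment operator. Our error bounds do not include these effects or dynamical lattice couplings. The temperature restriction is milder in praseodymium pyrochlores such as Pr₂Zr₂O₇, where the same relations separate random strain from quadrupolar exchange.

---

[1] J. S. Gardner *et al.*, Phys. Rev. Lett. **82**, 1012 (1999).

[2] Y. Chapuis *et al.*, Phys. Rev. B **82**, 100402(R) (2010).

[3] P. Bonville, I. Mirebeau, A. Gukasov, S. Petit and J. Robert, Phys. Rev. B **84**, 184409 (2011).

[4] B. D. Gaulin, J. S. Gardner, P. A. McClarty and M. J. P. Gingras, Phys. Rev. B **84**, 140402(R) (2011); arXiv:1106.1402.

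[5] S. Petit, P. Bonville, J. Robert, C. Decorse and I. Mirebeau, Phys. Rev. B **86**, 174403 (2012).

[6] H. Takatsu *et al.*, Phys. Rev. Lett. **116**, 217201 (2016).

[7] J.-J. Wen *et al.*, Phys. Rev. Lett. **118**, 107206 (2017); N. Martin *et al.*, Phys. Rev. X **7**, 041028 (2017); O. Benton, Phys. Rev. Lett. **121**, 037203 (2018).

[8] N. Paul, T. Schuster and J. Alicea, arXiv:2611.15859.

[9] J. H. Van Vleck, J. Chem. Phys. **5**, 320 (1937); Phys. Rev. **74**, 1168 (1948).

[10] P. C. Hohenberg and W. F. Brinkman, Phys. Rev. B **10**, 128 (1974).

[11] D. J. Scalapino and S. R. White, Phys. Rev. B **58**, 8222 (1998).

[12] S. Onoda and Y. Tanaka, Phys. Rev. B **83**, 094411 (2011).

[13] P. Hauke, M. Heyl, L. Tagliacozzo and P. Zoller, Nat. Phys. **12**, 778 (2016).

[14] H. B. Callen, Phys. Lett. **4**, 161 (1963). For the Bogoliubov inequality, see N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

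[15] H. R. Molavian, M. J. P. Gingras and B. Canals, Phys. Rev. Lett. **98**, 157204 (2007).

[16] Z. Ji and W. Wang, arXiv:2612.44463, Theorem 1.1.
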